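\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\pf}{\noindent{\it Proof}.\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Sharpness of the percolation transition in the Sierpi\'nski carpet lattice
of dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent {\bf Abstract}\quad We show that bond percolation on the
Sierpi\'nski carpet lattice has a single critical probability in every
dimension $d\geq 3$. Below it, connection probabilities decay exponentially.
Above it, the infinite cluster is unique and there is long range order. The
case $d=2$ is due to Higuchi and Wu \cite{HW}. We also construct a symmetric
three dimensional carpet for which the critical probability is not unique.

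\section{Introduction}

We study Bernoulli bond percolation on Sierpi\'nski carpet lattices in $\Z^d$.
Let $T\subset\{0,1,\ldots,L-1\}^d$ contain the origin, and put
$$
F_0=[0,1]^d,\qquad F_{n+1}=\bigcup_{t\in T}(F_n+L^nt).
$$
Let $G_n^T$ be the subgraph of $\Z^d$ induced by $\Z^d\cap F_n$. The
pre-Sierpi\'nski carpet lattice is $G^T=\bigcup_nG^T_n$, and the full lattice
$S^T$ is the union of the $2^d$ images of $G^T$ under changes of sign of the
coordinates. The {\it standard} $d$-dimensional carpet is given by
\begin{equation}\label{standard}
L=3,\qquad T=\{0,1,2\}^d\setminus\{(1,\ldots,1)\}.
\end{equation}
In this case we also consider the slabs $\Sigma_n=S^T\cap\{|x_d|\leq 3^n\}$.

Under $P_p$ the edges are open independently with probability $p$. We write
$x\lr y$ if an open path joins $x$ and $y$, and $\|\cdot\|$ for the maximum
norm. For a graph $\mathcal G$, let $p_c(\mathcal G)$ be the infimum of those
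$p$ for which $\mathcal G$ has an infinite open cluster with positive
probability. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq3$ and let $T$ be given by {\rm(\ref{standard})}.
\begin{description}
\item{}{\rm (1)}\quad $p_c(S^T)=p_c(G^T)=\lim_{n\to\infty}p_c(\Sigma_n)$.
We denote this value by $p_c$.
\item{}{\rm (2)}\quad If $p<p_c$, there are $C,c>0$ such that for all
$x\in S^T$ and $r>0$,
$$
P_p\bigl[x\lr y\hbox{ in $S^T$ for some $y$ with }\|x-y\|\geq r\bigr]
\leq Ce^{-cr}.
$$
\item{}{\rm (3)}\quad If $p>p_c$ and $\mathcal G$ is $G^T$ or $S^T$, then
$\mathcal G$ has a.s.\ exactly one infinite open cluster, and
$$
\inf_{x,y\in\mathcal G}P_p[x\lr y\hbox{ in }\mathcal G]>0 .
$$
\end{description}
\end{theorem}

\begin{remark}{\rm
Kumagai \cite{Kumagai} proved uniqueness of the critical probability for
connected, symmetric planar carpets containing the border of the square,
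under an additional hypothesis on crossing probabilities. Higuchi and Wu
\cite{HW} settled the standard planar carpet, using duality and the fact that
transversal crossings meet. Shinoda \cite{Shinoda} studied when $p_c<1$.
Recently, Alves, Baldasso, Moreira and Teixeira \cite{ABMT} treated
hierarchical lattices, where crossing probabilities satisfy an exact
recursion. The proofs of sharpness in $\Z^d$ \cite{Men,AB,DT} and the slab
theorem \cite{GM} use translation invariance. To our knowledge, Theorem
\ref{main} was not known in any dimension $d\geq3$.}
\end{remark}

The lack of translation invariance is a real obstacle. Long open paths may
exist along exceptional parts of a carpet before they exist elsewhere, as the
next theorem shows.

\begin{theorem}\label{counter}
There are $L$ and $T\subset\{0,\ldots,L-1\}^3$ such that $T$ is connected, is
invariant under the symmetries of the cube, contains the twelve edges of the
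cube, and
$$
p_c(S^T)<p_c(G^T)<1 .
$$
Moreover, the bound in {\rm(2)} of Theorem {\rm\ref{main}} fails in $G^T$ for
an interval of values of $p$ below $p_c(G^T)$.
\end{theorem}

Thus Kumagai's geometric assumptions do not suffice in three dimensions.

\begin{remark}{\rm
Higuchi and Wu also proved that there is no infinite cluster at $p_c$ when
$d=2$. We do not prove this for $d\geq3$. Our proof uses that the standard
carpet contains whole slabs, and it does not cover the Menger sponge.}
\end{remark}

In section 2 we reduce Theorem \ref{main} to two lemmas, which are proved in
sections 3 and 4. Theorem \ref{counter} is proved in section 5. Several ideas
come from earlier work. Lemma \ref{pivotal} is a two-sided variant of
Menshikov's argument \cite{Men}. Local reflections were used for Brownian
motion on carpets by Barlow and Bass \cite{BB}. The exploration with
sprinkling in section 3 is that of Grimmett and Marstrand \cite{GM}, and the
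cutsets of section 4 are found by the method of Duminil-Copin and Tassion
\cite{DT}. For the FKG and BK inequalities, the square root trick and Russo's
formula we refer to \cite{Grimmett}.

\section{Arch probabilities}

Until the end of section 4 we assume $d\geq3$ and (\ref{standard}), and we
drop the superscript $T$. A {\it hole} of level $n\geq0$ is an open cube
$3^n(3z+(1,2)^d)$ with $z\in\Z^d$. The graph $S$ consists of the vertices and
edges of $\Z^d$ that meet no hole. A {\it cell} of level $n$ is a cube
$3^n(z+[0,1]^d)$. It is {\it free} if it meets no hole of level $\geq n$, and
then the part of $S$ in it is a translate of $G_n$. Let $\Gamma_n$ be the group
generated by the permutations and sign changes of coordinates and the
translations by $3^n\Z^d$. We use three elementary facts.
\begin{description}
\item{}(a)\quad Two holes are either nested, or at distance at least the side
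length of the smaller one.
\item{}(b)\quad $\Gamma_n$ permutes the holes of each level less than $n$. It
contains the reflections in the hyperplanes $x_i\in\frac12 3^n\Z$ and
$x_i\pm x_j\in3^n\Z$, which we call {\it mirrors}.
\item{}(c)\quad No hole of level $\geq n$ meets $\{|x_d|\leq3^n\}$. Hence
$\Sigma_n$ is invariant under the elements of $\Gamma_n$ that preserve $x_d$.
\end{description}

We subdivide every edge at its midpoint, so that a path can cross a mirror
only at a vertex. Percolation with parameter $p$ on the subdivided graph is
equivalent to percolation with parameter $p^2$ on the original one. It is
therefore enough to prove Theorem \ref{main} for the subdivided graphs, for
which we keep the same notation. For a vertex $y$ of $S$ put
$$
\Lambda_j=\Lambda_j(y)=\{x\in S:\|x-y\|\leq3^j\},\qquad
\partial_j=\{x\in S:\|x-y\|=3^j\}.
$$

A {\it layer} is a percolation configuration, and different layers are always
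independent. Given $m$ ordered layers, an {\it $m$-layer walk} is a
concatenation of $m$ self-avoiding paths, possibly of length zero, of which
the $i$-th is open in the $i$-th layer. We pass to more layers by the following
form of McDiarmid's comparison principle \cite{McD}.

\begin{lemma}\label{split}
Let $\pi:E'\to E$ be a map between finite sets, whose elements are open
independently with probability $p$. Let $(\gamma'_\alpha)$ be a family of
subsets of $E'$, on each of which $\pi$ is injective. Then
$$
P_p[\hbox{some $\pi(\gamma'_\alpha)$ is entirely open}]\leq
P_p[\hbox{some $\gamma'_\alpha$ is entirely open}].
$$
\end{lemma}

\pf Replace the elements $e\in E$ by their preimages one at a time. Given all
other variables, either the state of $e$ is irrelevant, or the requirement
that $e$ be open is replaced by the requirement that at least one element of a
nonempty subset of $\pi^{-1}(e)$ be open.\eop

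We now define the central event. Fix $y$, levels $j<J$ and an integer $K$. Let
$X$ be the set of endpoints of 2-layer walks in $\Lambda_j$ starting at $y$.
Take $2K$ independent copies of $X$, and let $\mathcal X$ and $\mathcal X'$ be
the unions of the first and of the last $K$ copies. Using six further layers,
put
$$
\mathcal A(y,j,J,K)=\left\{
\begin{array}{l}
\hbox{there is a 6-layer walk in $\Lambda_J$ from $\mathcal X$ to $\mathcal X'$}\\
\hbox{which is not contained in $\Lambda_{J-1}$}
\end{array}\right\}.
$$
On this event there is a walk from $y$ to $y$ made of ten paths. We call it an
{\it arch} of height $J$. Its first two and last two paths are called
{\it private}.

Call $p$ {\it strong} if some slab $\Sigma_m$ has an infinite cluster with
positive probability, and
\begin{equation}\label{strong}
\inf_n\ \min_{x,y\in G_n}P_p[x\lr y\hbox{ in }G_n]>0 .
\end{equation}
Let $p_*$ be the infimum of the strong values of $p$. The next two lemmas are
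the main steps. Their proofs are given in sections 3 and 4.

\begin{lemma}\label{arch}
If $0<p<p_*$, there are $\varepsilon>0$ and $k_0$ such that
$$
P_p[\mathcal A(y,j,J,k^9)]\leq1-\varepsilon
$$
for all $y\in S$, $j\geq0$, $k\geq k_0$ and $J\geq j+k$.
\end{lemma}

\begin{lemma}\label{decay}
If $0<p<p_*$, then as $k\to\infty$ along the powers of $2$,
$$
\sup\bigl\{P_p[x\lr y\hbox{ in }\Lambda_{6k}(y)]:\|x-y\|\geq3^{4k}\bigr\}
\longrightarrow0 .
$$
\end{lemma}

Lemma \ref{decay} gives no rate of convergence. A rate is supplied by the
following lemma, which uses no symmetry. For a finite subgraph $U$ of $S$ put
$$
t_p(r)=\max\{P_p[x\lr y\hbox{ in }U]:\|x-y\|\geq r\},\qquad\max\emptyset=0.
$$

\begin{lemma}\label{pivotal}
For every $\delta>0$ there is $K_0$, not depending on $U$, with the following
property. If $p>\delta$, $r\geq1$ and $t_p(r)\leq1/(2K_0^2)$, then
$$
t_{p-\delta}(\lambda r)\leq\exp(-\lambda^{1/12}/2)\qquad
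\hbox{for all }\lambda\geq K_0^3 .
$$
\end{lemma}

\pf Suppose that $t_q(r)\leq1/(2K^2)$ for an integer $K$, and let
$\|x-y\|\geq2Kr$. On $\{x\lr y\}$ let $N$ be the number of pivotal edges,
ordered from $x$ to $y$.

Fix $0\leq a,b<K$ and consider the event $\{x\lr y,\ N\geq a+b\}$. Let $e$ be
the $a$-th pivotal edge from $x$, let $\mathcal C$ be the cluster of $x$ after
removing $e$, and let $u$ be the endpoint of $e$ outside $\mathcal C$. If
$a=0$, put $\mathcal C=\emptyset$ and $u=x$. Define $\mathcal C'$ and $u'$ in
the same way from the $b$-th pivotal edge counted from $y$. Condition on
$\mathcal C$, $\mathcal C'$ and the states of the edges touching them. The
other edges then form a percolation conditioned only on $u\lr u'$. By Menger's
theorem, $N=a+b$ holds exactly when they contain two edge-disjoint open paths
from $u$ to $u'$. By the BK inequality, this has conditional probability at
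most $P_q[u\lr u'\hbox{ in }U]$. Hence
$$
P_q\bigl[N=a+b,\ \|u-u'\|\geq r\ \big|\ x\lr y\bigr]\leq t_q(r).
$$
If $N<K$, this event occurs for some $a,b$, because $\|x-y\|\geq2Kr$.
Therefore $P_q[N<K\mid x\lr y]\leq1/2$, and Russo's formula gives
$\frac{d}{dq}\log P_q[x\lr y]\geq K/2$. The same holds at all smaller
parameters, so that
$$
t_{q-K^{-1/2}}(2Kr)\leq e^{-\sqrt K/2}.
$$

Put $K_s=K_0^{2^s}$. Choose $K_0\geq4$ so large that
$\sum_sK_s^{-1/2}\leq\delta$ and $e^{-\sqrt{K_s}/2}\leq1/(2K_{s+1}^2)$ for all
$s$. Since $\prod_{i\leq s}2K_i\leq K_s^3$, iteration gives
$t_{p-\delta}(K_s^3r)\leq e^{-\sqrt{K_s}/2}$. Now choose $s$ with
$K_s^3\leq\lambda<K_s^6$.\eop

\noindent{\it Proof of Theorem \ref{main}}.\quad Let $0<p<p'<p_*$. Apply Lemma
\ref{decay} at $p'$, and then Lemma \ref{pivotal} with $U=\Lambda_{5k}(x)$,
$r=3^{4k}$ and $\lambda=3^k$. For a large $k$ and every $x\in S$ we obtain
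$$
\sum_{z:\,\|z-x\|=3^{5k}}P_p[x\lr z\hbox{ in }\Lambda_{5k}(x)]
\leq C3^{5kd}\exp(-3^{k/12}/2)\leq\frac12 .
$$
By the BK inequality, $x$ is joined to distance $n3^{5k}$ with probability at
most $2^{-n}$. Thus the bound in (2) holds for $p<p_*$, and $p_*\leq p_c(S)$.

Every $p>p_*$ is strong. Then some slab percolates, and by (\ref{strong}) so
does $G$. This proves (1) with $p_c=p_*$, and hence (2). The lower bound in (3)
follows from (\ref{strong}) and, for $S$, the FKG inequality at the origin.

It remains to prove uniqueness. Let $\mathcal F_n$ be generated by the edges
having an endpoint of norm less than $2\cdot3^n$. The part of $\mathcal G$ in
the shell $\{2\cdot3^n\leq\|z\|\leq3^{n+1}\}$ is a connected union of at most
$6^d$ translates of $G_n$, and its edges are independent of $\mathcal F_n$. By
(\ref{strong}) and the FKG inequality, any two of its vertices are joined in it
with probability at least $c>0$. So, on the event that $x$ and $y$ both have
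infinite clusters, $P_p[x\lr y\mid\mathcal F_n]\geq c$ for all large $n$. By
L\'evy's zero-one law, $x\lr y$ a.s.\ on this event.\eop

\section{Reflection argument}

Here we prove Lemma \ref{arch}. The idea is as follows. By reflecting parts of
an arch at the $k$ scales between $j$ and $j+k$, we can move each of its ends
to about $k^{19}$ well separated places. These places have independent
surroundings, and they play the role of the $k^9$ copies in the definition of
$\mathcal A$. A few more reflections put the arch into a slab. If arches are
very likely, a cluster which contains many of these places can then reproduce
itself along the slab. The total number of reflections is bounded, so a small
increase of $p$ pays for the use of several layers.

A {\it twist} of level $n$ of a walk is obtained by cutting the walk at
vertices into pieces and applying an element of $\Gamma_n$ to each piece, in
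such a way that the result is again a walk.

\begin{lemma}\label{move}
Let $B=10^{d+2}$ and $a\geq0$. Suppose that a walk in $S$ starts at $y$ and
reaches $\partial_{a+B}$. Then it has a twist of level $a$, with at most three
pieces, which lies in $S$ and starts at distance at least $3^a$ from $y$. Only
a part before the first visit to $\partial_{a+B}$ is moved, and its image lies
in $\Lambda_{a+B}$.
\end{lemma}

\pf We first choose a scale at which the surroundings of $y$ are simple. For
an integer interval $[u,v]$, consider the set of coordinates $i$ with
${\rm dist}(y_i,3^v\Z)\leq3^u$. It can only grow when the interval shrinks.
Start with $[a,a+B]$, and as long as possible pass to a ten times shorter
subinterval with a strictly larger set. After at most $d$ passes we have an
interval $[u,v]$ of length $10\lambda$, $\lambda\geq10$, whose set $\mathcal N$
is shared by all its subintervals of length $\lambda$.

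Put $\ell=u+5\lambda$. For $i\in\mathcal N$, move the origin of the $i$-th
coordinate to the multiple of $3^v$ nearest to $y_i$. Then take $3^\ell$ as the
unit of length. Now $|y_i|\leq3^{-50}$ for $i\in\mathcal N$. For
$i\notin\mathcal N$, $y_i$ lies in an integer interval $[c_i,c_i+1]$, at
distance more than $3^{-\lambda}$ from its ends and more than $3^{40}$ from the
grid of level $v$. Everything below takes place within distance $20$ of $y$.

We use only elements of $\Gamma_\ell$, so holes of level less than $\ell$ are
avoided automatically. Call a hole {\it medium} if its level is in $[\ell,v)$.
A point $x$ lies in no medium hole if
\begin{equation}\label{medium}
|x_i|\leq1\hbox{ for some }i\in\mathcal N,\quad\hbox{or}\quad
2\leq|x_i|\leq4,\ |x_j|\leq3\hbox{ for some }i,j\in\mathcal N.
\end{equation}
By (a), the holes of level $\geq v$ near $y$ are nested. After changes of
sign, their union near $y$ is a cone $\{x_i>0\hbox{ for all }i\in I\}$ with
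$I\subset\mathcal N$. If there is no such hole we put $I=\emptyset$, and there
is no cone. To {\it reflect at} a mirror means to reflect the part of the walk
up to its first visit to that mirror.

{\it Case 1: $\mathcal N=\emptyset$.} Call a face of $Q=\prod_i[c_i,c_i+1]$
blocked if the cell behind it is not free. Two blocked faces cannot meet, since
by (a) one hole would then contain the interiors of both cells behind them, and
hence $y$. The walk cannot leave $Q$ through the relative interior of a blocked
face. So it visits an unblocked face before leaving $Q$, and we reflect there.

{\it Case 2: $\mathcal N\neq\emptyset$ and $|I|\leq1$.} Reflect at the first
visited face of the box
$\prod_{i\in\mathcal N}[-\frac12,\frac12]\times\prod_{i\notin\mathcal N}[c_i,c_i+1]$.
The image avoids the cone. It avoids the medium holes by (\ref{medium}) if
$|\mathcal N|\geq2$. If $\mathcal N=\{1\}$, say, it also avoids them unless
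the two cubes $\pm(1,2)\times\prod_{i\geq2}(c_i,c_i+1)$ are holes. In that
case the walk visits a mirror $x_i\in\{c_i,c_i+1\}$, $i\geq2$, before it leaves
$\{|x_1|\leq1\}$, and we reflect at the first such mirror instead.

{\it Case 3: $|I|\geq2$.} Call the following mirrors safe: $x_i=-\frac12$ for
$i\in I$, $x_i=\pm\frac12$ for $i\in\mathcal N\setminus I$, and
$x_i\in\{c_i,c_i+1\}$ for $i\notin\mathcal N$. Until a safe mirror is visited,
each point of the walk has $x_i\in[-\frac12,0]$ for some $i\in I$. After
reflection at the first safe mirror, each moved point has $x_i\in[-1,0]$ for
some $i\in I$, and so avoids the cone and the medium holes. We may therefore
assume that no safe mirror is visited up to the stopping times below.

If $|I|\geq3$, stop when $x_i-x_j=1$ for some $i,j\in I$. Until then all
coordinates in $I$ lie in $[-\frac12,1]$. Reflect at this mirror. The new
$j$-th coordinate is $x_i-1\leq0$, so the cone is avoided. A third coordinate
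in $I$ is unchanged, so (\ref{medium}) holds.

If $I=\{1,2\}$, let $t_1$ be the first time at which $\max(x_1,x_2)=\frac12$,
say with $x_1=\frac12$. Let $t_2$ be the first later visit to one of the
mirrors $x_1+x_2=0$ and $x_1-x_2=3$, and let $\sigma$ be the reflection in that
mirror. Let $\rho$ be the reflection in $x_1=\frac12$. Apply $\sigma\rho$ to the
piece $[0,t_1]$ and $\sigma$ to the piece $[t_1,t_2]$. As the walk avoids the
cone, the second piece has $x_1\geq0\geq x_2$. So both the $\rho$-image of the
first piece and the second piece have
$(x_1,x_2)\in[0,3]\times[-\frac12,\frac12]$. The $\sigma$-image of this
rectangle is $[-\frac12,\frac12]\times[-3,0]$ or
$[\frac52,\frac72]\times[-3,0]$. Either one avoids the cone and satisfies
(\ref{medium}). The first two coordinates of the new starting point are close
to $(0,-1)$ or $(3,-2)$.

In every case the starting point moves by at least $3^{\ell-\lambda}\geq3^a$
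in the original units.\eop

A {\it sweep} of level $n$ of the $i$-th coordinate is a part of a walk along
which $x_i$ passes from a point of $\frac123^n\Z$ to an adjacent one, staying
strictly between them in the meantime.

\begin{lemma}\label{fold}
Suppose that a walk in $S$ has a sweep of level $n$ and none of level $n+1$.
Then it has a twist of level $n$ with at most $30$ pieces which, for $m=n$ or
$m=n+1$, lies in $\Sigma_m$ and meets $[-3^m,3^m]^d$ and each of the mirrors
\begin{equation}\label{three}
x_1=0,\qquad x_1=3^m/2,\qquad x_1=x_2 .
\end{equation}
\end{lemma}

\pf It suffices to obtain a walk in $\Sigma_m$ whose first coordinate has a
sweep of level $m$. Indeed, during this sweep
${\rm dist}(x_1,3^m\Z)={\rm dist}(x_2,3^m\Z)$ at some time, and a symmetry of
$\Sigma_m$ then gives the required position.

Take $3^n$ as the unit, and let sweeps be of level $n$. Reflecting the rest of
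the walk at the start of a sweep reverses the direction of that sweep and does
not affect the other coordinates. So we can prescribe the direction of each
sweep at the cost of one cut. In particular, once a coordinate lies in
$[0,\frac12]$, we can {\it fold} it, that is, make all its later sweeps run
between $0$ and $\frac12$. It then stays in $[-1,1]$.

Suppose that one coordinate has a sweep and another has at most ten sweeps.
Apply an element of $\Gamma_n$ after which these are the coordinates $1$ and
$d$, and $x_d$ starts in $[0,\frac12]$. Folding $x_d$ proves the lemma with
$m=n$.

Otherwise every coordinate has more than ten sweeps. Take the shortest final
part of the walk which contains ten sweeps of some coordinate, say of $x_2$. It
contains at most ten sweeps of any coordinate. One of its first two sweeps of
$x_2$ starts at an integer. After applying an element of $\Gamma_{n+1}$, this
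integer is $0$ or $1$. Since there is no sweep of level $n+1$, we can also
arrange that $|x_d|\leq3$ along the whole walk.

Leave the walk unchanged up to the start of this sweep. Direct this sweep to
$\frac12$ and the next one to $0$. During the latter,
$x_2={\rm dist}(x_1,\Z)$ at some time, and then the walk is on a mirror
$x_1\pm x_2\in\Z$. Reflect the rest of the walk in it. Now $x_1$ has at least
seven sweeps left and $x_2$ has at most ten. Fold $x_2$, and give all remaining
sweeps of $x_1$ the same direction. Then $x_1$ moves by more than $3$, so it
has a sweep of level $n+1$. The changed part has $|x_2|\leq1$ and therefore
avoids the holes of level $n$. Thus the new walk lies in $\Sigma_{n+1}$.\eop

We also need a planar estimate, obtained by the scaling argument used in
\cite{HW}. For $\mathcal L\subset\{0,1,2,\ldots\}$, let $\mathcal Q_n(\mathcal L)$
be the graph whose vertices are the unit squares of $[0,3^n]^2$ outside the
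planar holes of levels in $\mathcal L$. Two squares are adjacent if they share
a side.

\begin{lemma}\label{planar}
There is $\eta\in(0,\frac12)$ such that, in bond percolation with parameter
$1-\eta$ on any $\mathcal Q_n(\mathcal L)$, any two vertices are connected with
probability at least $\frac12$.
\end{lemma}

\pf Let $u_i$ be the probability that a row of three surviving squares of side
$3^i$ has no open lengthwise crossing. A row of nine such squares is crossed if
four subrows of length three are crossed lengthwise and three squares are
crossed transversally. Using the top and bottom rows we get
$u_{i+1}\leq(7u_i)^2$. Also $u_0\leq2\eta$, so $\sum_iu_i\leq1/24$ for small
$\eta$.

Let $Q_0\subset\cdots\subset Q_n$ be the triadic squares containing a given
vertex. With probability at least $3/4$, for each $i\geq1$ every complete row
and column of three subsquares of $Q_i$ is crossed. Since $Q_{i-1}$ lies in one
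of these rows or columns, all these crossings belong to the cluster of $Q_0$.
Any two vertices have the same $Q_n$, and the lemma follows.\eop

\noindent{\it Proof of Lemma \ref{arch}}.\quad Fix $p<p'<p_*$, put $K=k^9$, and
suppose that $P_p[\mathcal A(y,j,J,K)]>1-\varepsilon$ with $J\geq j+k$. We show
that $p'$ is strong if $k$ is large and $\varepsilon$ is small, in terms of
$d,p,p'$ only. This is a contradiction. In this proof the constants
$b,c,C,C_1,\ldots$ depend only on $d$. Put $M=200$ and $r=2M3^j$.

\medskip
\noindent{\it Step 1: moving the ends.}\quad Let $b$ be a large constant, and
consider the levels $j+bs$ with $1\leq s\leq k/b-2$. A {\it schedule} is a choice
$a_1<\cdots<a_{19}$ of such levels. The number $n_0$ of schedules is at least
$ck^{19}$.

Given a schedule and an arch, apply Lemma \ref{move} successively with
$a=a_1,\ldots,a_{19}$. The starting point moves through points $y_0=y$,
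$y_t=g_ty_{t-1}$, where
$$
g_t\in\Gamma_{a_t},\qquad 3^{a_t}\leq\|y_t-y_{t-1}\|\leq3^{a_t+B}.
$$
Call any sequence $(a_t,g_t)_{t\leq19}$ with these properties a {\it label},
and call $y_{19}$ its {\it port}. Every isometry used at level $a_t$ moves $y$
by at most $4\cdot3^{a_t+B}$, so there are at most $C$ possibilities for it.
Hence the number $n_1$ of labels satisfies $n_0\leq n_1\leq Cn_0$.

A ball of radius $2r$ contains the ports of at most $C$ labels. Indeed,
$\frac123^{a_t}\leq\|y_t-y\|\leq2\cdot3^{a_t+B}$, so the ball determines
$a_{19}$ when $b$ is large. There are boundedly many choices for $g_{19}$, and
we can repeat the argument with the image of the ball under $g_{19}^{-1}$. We
can therefore divide the labels into at most $C$ classes, so that within a
class the ports are more than $2r$ apart.

\medskip
\noindent{\it Step 2: links in a slab.}\quad Fix two schedules, one for each end
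of the arch. Moving both ends does not affect the points outside
$\Lambda_{J-1}$, and gives a walk in $\Lambda_J$ of diameter at least
$3^{J-2}$. The highest level at which this walk has a sweep lies in
$[J-2,J+1]$. Apply Lemma \ref{fold}, and make three more cuts at visits to the
mirrors (\ref{three}). The arch is now cut into at most $M$ pieces, each within
one of its ten paths, and the twisted arch lies in
$$
R=\Sigma_m\cap[-C_13^m,C_13^m]^d .
$$
The isometries of Lemma \ref{fold} belong to $\Gamma_{J-2}$ and send $y$ to
within $C3^J$ of the origin. So they range over a set of at most $C$ elements,
which does not depend on the schedules. Let $g,g'$ be the ones applied to the
two ends, and let $v,v'$ be the ends of the twisted arch. Each private piece has
diameter at most $2\cdot3^j$, so the twisted private paths stay within distance
$r$ of $v$ and $v'$ respectively.

The {\it type} of the arch records the two labels, $m$, $g$, $g'$, the positions
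of the three last cuts in the list of pieces, and, for each piece, the isometry
applied to it and which of the ten paths it comes from. For the two fixed
schedules there are at most $C$ types. By the square root trick, there is a
type which occurs with probability at least $1-\varepsilon_1$, where
$\varepsilon_1=\varepsilon^{1/C}$.

For $v\in R$ let $X(v)$ be the set of endpoints of $M$-layer walks from $v$
which stay in $R$ and within distance $r$ of $v$. Call $v$ and $v'$
{\it linked} if, with probability at least $1-\varepsilon_1$, an $M$-layer walk
in $R$ joins the union of $K$ independent copies of $X(v)$ to the union of $K$
independent copies of $X(v')$.

The ends $v,v'$ of the chosen type are linked. To see this, give each
non-private piece one new layer, and each private piece one new layer for each
of the $K$ copies. Map the edges of each new layer back to the corresponding old
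layer by the inverse isometry, and apply Lemma \ref{split}. Let
$\sigma_1,\sigma_2,\sigma_3$ be the reflections in the mirrors (\ref{three}).
Reflecting the twisted arch up to the corresponding cut shows in the same way
that $\sigma_iv$ and $v'$ are linked.

Now let the pair of schedules vary. At least $cn_0^2$ pairs give the same
$m,g,g'$ and the same two classes of labels. Their pairs $(v,v')$ form a
bipartite graph with at most $n_1$ vertices on each side and at least $cn_1^2$
edges. Repeatedly delete vertices of degree less than $\alpha n_1$, where
$\alpha=\alpha(d)>0$ is small. This leaves a nonempty bipartite graph with sides
$V,V'\subset R$ and all degrees at least $\alpha n_1$. Within each side, the
points are more than $2r$ apart.

\medskip
\noindent{\it Step 3: seeds.}\quad Put $s=\lceil2K/\alpha\rceil$. A {\it seed}
in $V$, or in $V'$ or an isometric image of these sets, is a subset with $s$
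points. Let $A$ be a seed in $V$. It is incident to at least $\alpha sn_1$
edges, and at most $\alpha sn_1/2$ of them lead to vertices having fewer than
$K$ neighbours in $A$. So at least $\alpha n_1/2$ vertices of $V'$ have at least
$K$ neighbours in $A$. Since $n_1\geq ck^{19}$ and $sK\leq Ck^{18}$, for large
$k$ we can form from them $2s$ disjoint groups of $K$ vertices.

For each group $D$ we claim that
\begin{equation}\label{group}
P_p[\hbox{no $3M$-layer walk in $R$ joins $A$ to $D$}]\leq\varepsilon_1 .
\end{equation}
The first $M$ layers give the sets $X(v)$, $v\in A$, and the last $M$ give the
sets $X(v')$, $v'\in D$. These sets are independent, because the points are
separated. Fix $v'\in D$ and $K$ of its neighbours $v_1,\ldots,v_K\in A$. Given
the middle layers and $K$ copies of $X(v')$, let $\pi_i$ be the conditional
probability that $X(v_i)$ is joined to none of the copies. By H\"older's
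inequality,
$$
E\Bigl[\prod_{i=1}^K\pi_i\Bigr]\leq\prod_{i=1}^KE[\pi_i^K]^{1/K}\leq\varepsilon_1 .
$$
So $\bigcup_{v\in A}X(v)$ fails to be joined to $K$ copies of $X(v')$ with
probability at most $\varepsilon_1$. The same use of H\"older's inequality over
the $K$ points $v'\in D$ gives (\ref{group}). The argument applies equally from
a seed in $V'$ to groups in $\sigma_iV$.

\medskip
\noindent{\it Step 4: sprinkling.}\quad Give the edges independent uniform
variables $U_e\in[0,1]$, and call $e$ $q$-open if $U_e\leq q$. Let
$0<\delta\leq p$. We grow a finite vertex set $\mathcal C$. At each time, all
that is known about a boundary edge $e$ of $\mathcal C$ is that
$U_e\geq\beta(e)$ for some $\beta(e)$, and nothing is known about edges not
touching $\mathcal C$. A {\it round} in $R$ adds the outer endpoints of the
boundary edges in $R$ with $U_e\leq\beta(e)+\delta$, together with all vertices
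joined to them by $p$-open paths in $R\setminus\mathcal C$. This preserves the
above description. If an edge has taken part in $n$ rounds, then
$\beta(e)\leq p+n\delta$.

Let $Y\subset R$ be disjoint from $\mathcal C$. Let $N$ be the number of
boundary edges in $R$ whose outer endpoint is joined to $Y$ by a $p$-open path
in $R\setminus\mathcal C$. With $\gamma=\log(1-\delta)/\log(1-p)\in(0,1]$, the
round fails to reach $Y$ with conditional probability at most
$$
E[(1-\delta)^N]\leq E[(1-p)^N]^\gamma
=P_p[\mathcal C\not\lr Y\hbox{ in }R]^\gamma .
$$
Let $f_i(\mathcal C)$ be the probability that no $i$-layer walk in $R$ joins
$\mathcal C$ to $D$. Take for $Y$ the independent random set of starting points
of $(i-1)$-layer walks to $D$. By Jensen's inequality, the set $\mathcal C'$
after the round satisfies
$E[f_{i-1}(\mathcal C')\mid\hbox{past}]\leq f_i(\mathcal C)^\gamma$.

Suppose that $\mathcal C$ contains a seed in $V$. By (\ref{group}) and
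iteration, after $3M$ rounds it misses any given group with probability at most
$\varepsilon_2=\varepsilon_1^{\gamma^{3M}}$. By Markov's inequality, with
probability at least $1-2\varepsilon_2$ it meets $s$ of the $2s$ groups, and so
contains a seed in $V'$. Another $3M$ rounds give a seed in $\sigma_iV$ in the
same way.

The group generated by $\sigma_1,\sigma_2,\sigma_3$ preserves $\Sigma_m$ and
contains the translations by $3^me_1$ and $3^me_2$. For $w$ in this group,
rounds in $wR$ pass from a seed in $wV$ to a seed in $w\sigma_iV$. Hence, with
conditional probability at least $1-C\varepsilon_2$, at most $C$ rounds pass
from a seed in $V$ to a seed in any prescribed one of $V\pm3^me_1$,
$V\pm3^me_2$. They use only edges of $\Sigma_m$ within distance $C_23^m$ of the
origin. The same procedure can be translated by any vector of $3^m\Z^d$,
provided that the translated edges belong to $S$.

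\medskip
\noindent{\it Step 5: renormalization.}\quad Choose $l=m+C_3$ with
$3^{l-1}>C_23^m$. Take a subgraph of the adjacency graph of the planar grid
squares of side $3^l$, and a vector $u\in3^l\Z^{d-2}$. To the square with lower
left corner $z$ attach the set $V+(z_1+3^{l-1},z_2+3^{l-1},u)$. Start with a
seed at one square. Try, in breadth first order, each bond from a square that
has been reached to one that has not, by repeating the procedure of Step 4
$3^{l-m}$ times.

Each edge takes part in at most $C_4$ rounds. Put
$\delta=\min\{p,(p'-p)/C_4\}$. Then all of $\mathcal C$ is joined to the first
seed by $p'$-open paths. Now choose $\varepsilon$ so small that each trial
succeeds with conditional probability at least $1-\eta$. The set of reached
squares then dominates a cluster of bond percolation with parameter $1-\eta$.

Taking $u=0$ and all squares shows that $\Sigma_m$ percolates at $p'$. To prove
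(\ref{strong}), let $n>l$, and let $Q=Q'\times Q''$ be a free cell of level
$l+1$ in $[0,3^n]^d$, where $Q'$ is a planar square. Let $u$ be the lowest
corner of $Q''$ plus $3^l(1,\ldots,1)$. Use those squares of $[0,3^n]^2$ whose
product with $Q''$ meets no hole of level $\geq l$. Up to scaling they form a
graph $\mathcal Q_{n-l}(\mathcal L)$, which contains the corner squares of $Q'$
and of $[0,3^n]^2$. The edges used lie in these products and have
$|x_d-u_d|\leq3^m$, where $u_d\in3^l\Z$ is the last coordinate of $u$. So they
also avoid the holes with levels in $[m,l)$, and belong to $G_n$. By Lemma
\ref{planar},
$$
P_{p'}\bigl[Q\lr[0,3^{l+1}]^2\times Q''\hbox{ in }G_n\bigr]\geq\frac12 .
$$
The second cell is again free. Repeating this with other pairs of coordinates,
we reach the cell at the origin in at most $d$ steps. Every vertex of $G_n$ lies
in some $Q$. Require also that all edges in these at most $d+1$ cells be open.
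The FKG inequality then gives (\ref{strong}) at $p'$.\eop

\section{Cutset argument}

In this section we deduce Lemma \ref{decay} from Lemma \ref{arch}. Suppose that
many disjoint paths lead from a set $Z$ towards $y$. Then they can be joined in
pairs to form many disjoint arches, which Lemma \ref{arch} forbids. So $Z$ is
separated from $y$ by a much smaller set $Z'$, up to a small error. By repeating
this we reach a set of bounded size, which can be blocked at bounded cost.

Fix $p<p_1<p_2<p_*$, and let $\varepsilon,k_0$ be given by Lemma \ref{arch} at
$p_2$. Constants may now depend on these numbers. Layers have parameter $p$
unless we say otherwise. For $Z\subset\Lambda_J$ and $j\leq J$, let
$\Phi_{J,j}(Z)$ be the set of vertices of $\partial_j$ which are joined to $Z$
in $\Lambda_J$, in a new layer.

A {\it source} $W$ is either the set $\{y\}$, with multiplicity $\mu=1$, or the
union of $\mu$ independent copies of $\Phi_{i,i}(\{y\})$. In the second case we
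consider only levels greater than $i$. Given a source, put
$$
X_j=\Phi_{j,j}(W),\qquad h_j(Y)=P[X_j\cap Y\neq\emptyset],\qquad
H_{J,j}(Z)=E\bigl[h_j(\Phi_{J,j}(Z))\bigr].
$$
Thus $H_{J,j}(Z)$ is the probability that $Z$ is joined to $X_j$ in a new layer
on $\Lambda_J$. Cutting paths from $W$ at their first visit to $\partial_{j'}$,
we get from Lemma \ref{split}
\begin{equation}\label{hH}
h_j(Y)\leq H_{j,j'}(Y)\qquad(j'<j,\ Y\subset\partial_j).
\end{equation}

\begin{lemma}\label{cut}
Let $J>j>j'=j-k\geq0$, where $k\geq k_0$ and $\mu\leq k^5$. Let
$Z\subset\Lambda_J$. Let $Y\subset\partial_j$ be a random set, determined by two
layers on $\Lambda_J$, all of whose points are endpoints of 2-layer walks from
$Z$. Then there are random $Z'\subset\Lambda_j$ and $\xi\in[0,1]$ such that
\begin{eqnarray}
1-h_j(Y)&\geq&E\bigl[(1-\xi)(1-H_{j,j'}(Z'))\ \big|\ Y\bigr],\label{cut1}\\
E\bigl[\,|Z'|+k^4\xi\,\bigr]&\leq&C\bigl(\sqrt{|Z|(J-j)}+J-j\bigr).\label{cut2}
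\end{eqnarray}
\end{lemma}

\pf Put $K=k^4$. Take $K$ independent copies of the layers defining $X_{j'}$,
and one more layer on $\Lambda_j$, called the trunk. A {\it leg} is an open path
in the trunk from $Y$ to one of the copies of $X_{j'}$, continued back to $y$ by
the one or two open paths which witness membership in that copy. Edges of
different layers count as different edges. Let $D$ be the maximal number of
edge-disjoint legs when all these new layers have parameter $p_2$. We first show
that
\begin{equation}\label{flow}
E[D]\leq C\bigl(\sqrt{|Z|(J-j)}+J-j\bigr).
\end{equation}

Consider the open graphs of the two layers defining $Y$, with an arc from each
vertex of the first to the same vertex of the second. Choose disjoint trees,
rooted at the points of $Z$ in the first layer and directed away from the roots,
which span the reachable set. Each point of $Y$, viewed in the second layer,
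lies in one tree. Choose $D$ disjoint legs, and let $\mathcal I\subset Z$ be the
set of roots of the trees containing their starting points.

In each tree, pair up the legs starting there, leaving out at most one, so that
the total length of the connecting tree paths is minimal. These paths are then
edge-disjoint. We obtain at least $(D-|\mathcal I|)/2$ edge-disjoint walks from
$y$ to $y$. Between their private paths they use the trunk, the second layer,
the first layer, the second layer and the trunk, in this order. They repeat no
edge, visit $\partial_j$ and lie in $\Lambda_J$. By Lemma \ref{split}, such a
walk of a given height $J'\in[j,J]$ exists with probability at most
$$
P_{p_2}[\mathcal A(y,j',J',K\mu)]\leq1-\varepsilon .
$$
By the BK inequality, the maximal number of disjoint ones has mean at most
$1/\varepsilon$. Hence $E[D-|\mathcal I|]\leq2(J-j+1)/\varepsilon$.

Next take an independent copy of the whole construction, giving $\mathcal I'$.
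Each root in $\mathcal I\cap\mathcal I'$ joins a leg of the first construction
to a leg of the second. This gives $|\mathcal I\cap\mathcal I'|$ edge-disjoint
walks from $y$ to $y$, now with six non-private paths. The same argument and
the Cauchy--Schwarz inequality give
$$
(E|\mathcal I|)^2\leq|Z|\sum_{z\in Z}P[z\in\mathcal I]^2
=|Z|\,E|\mathcal I\cap\mathcal I'|\leq|Z|(J-j+1)/\varepsilon .
$$
This proves (\ref{flow}).

From now on fix $Y$, and put $\bar D=E[D\mid Y]+1$. Let $\mathcal E$ be the
event that there is no leg. We use the following inequality (\cite{ACCFR}; see
Theorem 2.45 of \cite{Grimmett}). For a decreasing event $\mathcal E$, the
$P_{p_2}$-probability that $\mathcal E$ can be brought about by closing at most
$n$ edges is at most $(p_2-p_1)^{-n}P_{p_1}[\mathcal E]$. By Menger's theorem and
Markov's inequality, this probability is at least $1/2$ for
$n=\lfloor2\bar D\rfloor$. Hence $-\log P_{p_1}[\mathcal E]\leq C\bar D$.

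Now give the $K$ copies parameter $p$ and the trunk parameter $q$, and put
$f(q)=-\log P[\mathcal E]$. Since $0\leq f\leq C\bar D$ on $[p,p_1]$, there is
$q$ in this interval with $f(q)+f'(q)\leq C\bar D$. For
$Y\subset U\subset\Lambda_j$, let $\mathcal C_U$ be the set of vertices joined to
$Y$ within $U$ in the trunk. Let $Z'_U$ be the set of their neighbours in
$\Lambda_j\setminus U$. Let $\mathcal U$ be the set of vertices which are not
joined in the trunk to any of the $K$ copies of $X_{j'}$. Then
$\mathcal E=\{Y\subset\mathcal U\}$.

On $\mathcal E$, every edge from $\mathcal C_{\mathcal U}$ to $Z'_{\mathcal U}$ is
pivotal, so Russo's formula gives
$E[\,|Z'_{\mathcal U}|\mid\mathcal E]\leq f'(q)$. Let $\mathcal C$ be the trunk
cluster of $Y$, which equals $\mathcal C_{\mathcal U}$ on $\mathcal E$. Given the
trunk, $\mathcal E$ has probability
$(1-h_{j'}(\mathcal C))^K\leq e^{-Kh_{j'}(\mathcal C)}$. By Jensen's inequality,
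$$
E[Kh_{j'}(\mathcal C_{\mathcal U})\mid\mathcal E]
\leq\log E[e^{Kh_{j'}(\mathcal C)}\mid\mathcal E]\leq f(q).
$$
The event $\{\mathcal U=U\}$ is independent of the trunk edges inside $U$.
Therefore there is a deterministic $U\supset Y$ with
$$
E_q\bigl[\,|Z'_U|+Kh_{j'}(\mathcal C_U)\bigr]\leq C\bar D .
$$
By monotonicity the same holds at $p$. With the trunk at parameter $p$, put
$Z'=Z'_U$ and $\xi=h_{j'}(\mathcal C_U)$. Then (\ref{cut2}) follows from
(\ref{flow}).

Finally, condition on $\mathcal C_U$. The set $Y$ is not joined to $X_{j'}$ in
the trunk provided that $X_{j'}$ misses $\mathcal C_U$, and that $Z'$ is not
joined to $X_{j'}$ by edges not touching $\mathcal C_U$. These edges are
unconditioned and both events are decreasing. The FKG inequality and (\ref{hH})
give (\ref{cut1}).\eop

Below, $k$ and $\kappa$ are powers of $2$. Say that a triple $(Z,J,j)$ with
$Z\subset\Lambda_J$ has {\it size} $k$ if $|Z|\leq k^4$ and $0<J-j\leq2k$.

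\begin{lemma}\label{block}
Let $\kappa$ be sufficiently large, and let the source be the union of
$\kappa^5$ copies of $\Phi_{i,i}(\{y\})$. If $(Z,J,j)$ has size $k\geq\kappa$
and $j\geq i+2k$, then
$$
1-H_{J,j}(Z)\geq\tfrac12(1-p)^{4d\kappa^4}.
$$
\end{lemma}

\pf Let $u(k)$ be the infimum of the left hand side over such triples. Apply
Lemma \ref{cut} with $Y=\Phi_{J,j}(Z)$. By (\ref{cut2}), $E[\xi]\leq Ck^{-3/2}$,
and $(Z',j,j-k)$ has size $k/2$ with probability at least $1-Ck^{-3/2}$. Also
$j-k\geq i+k$. So (\ref{cut1}) gives
$$
u(k)\geq(1-Ck^{-3/2})\,u(k/2)\qquad(k\geq2\kappa),
$$
and hence $u(k)\geq u(\kappa)/2$ if $\kappa$ is large. If all edges at $Z$ are
closed in the layer defining $\Phi_{J,j}(Z)$ and in the last layer defining
$X_j$, then these two sets are disjoint. Thus
$u(\kappa)\geq(1-p)^{4d\kappa^4}$.\eop

\noindent{\it Proof of Lemma \ref{decay}}.\quad In this proof $h$ and $H$ refer
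to the source $\{y\}$. Let $\alpha(k)$ be the supremum of $H_{J,j}(Z)$ over all
$y$ and all triples of size $k$ with $j\geq4k$. Put
$\alpha=\limsup_{k\to\infty}\alpha(k)$. By Lemma \ref{split}, the probability in
Lemma \ref{decay} is at most $H_{6k,4k}(\{x\})\leq\alpha(k)$. So it is enough to
show that $\alpha=0$.

Take a sequence of such triples with $k\to\infty$ and $H_{J,j}(Z)\to\alpha$. Put
$i=j-2k$ and $Y=\Phi_{j,i}(\Phi_{J,j}(Z))$. By (\ref{hH}),
$$
E[h_i(Y)]\geq H_{J,j}(Z)=\alpha+o(1).
$$
Apply Lemma \ref{cut} to $Y$ with the levels $J>i>i-k/2$. Then $E[\xi]\to0$, and
$(Z',i,i-k/2)$ has size $k/4$ with probability tending to $1$. Since
$i-k/2\geq k$, (\ref{cut1}) shows that
$$
h_i(Y)\leq\alpha(k/4)+\zeta,\qquad\hbox{where }\zeta\geq0\hbox{ and }E[\zeta]\to0 .
$$
These two bounds imply that $h_i(Y)\to\alpha$ in probability.

On the other hand, $E[(1-h_i(Y))^{\kappa^5}]$ is the probability that $Y$ misses
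$\kappa^5$ independent copies of $\Phi_{i,i}(\{y\})$. This is exactly the
probability estimated in Lemma \ref{block}. Letting $k\to\infty$, we obtain
$$
(1-\alpha)^{\kappa^5}\geq\tfrac12(1-p)^{4d\kappa^4}
$$
for every large $\kappa$. Hence $\alpha=0$.\eop

This completes the proof of Theorem \ref{main}.

\section{A carpet with two critical probabilities}

In this section we prove Theorem \ref{counter}. Edges are no longer subdivided.
The carpet is made of thin bars lying on the faces of the cube. Where two cells
share a face, the bars on that face are doubled, and the doubled bars percolate
before the single ones do.

Let $\ell$ be large, and put $L=9\ell+1$, $\Delta=\{0,\ell,2\ell,\ldots,9\ell\}$
and
$$
T=\bigl\{t\in\{0,\ldots,L-1\}^3:\ t_i\in\{0,L-1\}\hbox{ and }t_j\in\Delta
\hbox{ for some }i\neq j\bigr\}.
$$
This set is connected and symmetric, and it contains the edges of the cube.

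First let $1-p=L^{-0.24}$. Let $b_n$ be the probability that two given opposite
faces of $G_n^T$ are joined in $G_n^T$. This event does not depend on the edges
within those faces. The part of $G^T_{n+1}$ in $\{L^n\leq x_1\leq\ell L^n\}$
consists of $36$ separate bars, each a row of $\ell-1$ copies of $G_n^T$. So it
is crossed with probability at most $36b_n^{\ell-1}$, and
$$
b_0=1-L^{-0.96},\qquad b_{n+1}\leq36\,b_n^{\ell-1}.
$$
For large $\ell$ we get $b_1\leq1/2$, and then $b_n\to0$. An infinite open path
from the origin must, for every $n$, cross this part of $G^T_{n+1}$ or one of
its two analogues in the other directions. Hence $p_c(G^T)\geq1-L^{-0.24}$.

Next let $1-p=L^{-0.23}$. The face $x_3=0$ of $G^T$ is the planar carpet
generated by $\{(t_1,t_2):t_1\in\Delta\hbox{ or }t_2\in\Delta\}$. For each unit
square $Q$ of this carpet, $S^T$ contains the block $Q\times[-1,1]$. It consists
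of three horizontal 4-cycles and eight vertical edges. Call $Q$ {\it good} if at
most four edges of its block are closed.

We claim that in a good block some open cluster contains two of the three
cycles. A cluster has at most four boundary edges in the block, and each cycle
that it splits contributes at least two. If it split two cycles, there would be
a fifth boundary edge, either in the third cycle or vertical. If it split one
cycle and separated the other two, there would be at least six. So every cluster
either contains two cycles or lies within one. The latter cannot hold for all
clusters, because some vertical edge is open. This proves the claim. For two
good squares with a common side, these clusters contain cycles at a common
height, and so they meet. Thus a path of good squares gives an open path in
$S^T$.

Let $u_n$ be the probability that a row of three squares of side $L^n$ of the
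planar carpet has no lengthwise crossing by good unit squares. Such a row at
level $n+1$ contains ten separate complete rows of $3L$ squares of side $L^n$.
These rows are independent. Each is crossed if all its subrows of length three
are crossed lengthwise and all its squares are crossed transversally. Therefore
$$
u_0\leq3\binom{20}{5}L^{-1.15},\qquad u_{n+1}\leq(6Lu_n)^{10}.
$$
Since $9\cdot1.15>10$, for large $\ell$ we have $u_{n+1}\leq u_n/2$ for all $n$.
By the Borel--Cantelli lemma, a.s.\ for all large $n$ both
$[0,L^{n+1}]\times[0,L^n]$ and $[0,L^n]\times[0,L^{n+1}]$ are crossed lengthwise
by good squares. These crossings contain an infinite path. Hence
$$
p_c(S^T)\leq1-L^{-0.23}<1-L^{-0.24}\leq p_c(G^T).
$$
The same recursion, with a square called good when its own four edges are open,
shows that $p_c(G^T)<1$.

Finally, $G^T$ contains two copies of $G_n^T$ with a common face, and the blocks
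along this face are as above. For $p\geq1-L^{-0.23}$ the face is crossed by good
squares with probability at least $1-u_n$. The resulting open path can be taken
to start at one of $3(L^n+1)$ vertices. So some vertex of $G^T$ is joined to
distance $L^n$ with probability at least $cL^{-n}$, and the uniform exponential
bound fails for $1-L^{-0.23}\leq p<p_c(G^T)$.\eop

\begin{thebibliography}{99}
\bibitem{AB} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in
percolation models, {\it Comm. Math. Phys.} {\bf 108} (1987), 489--526.
\bibitem{ACCFR} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and L. Russo,
On a sharp transition from area law to perimeter law in a system of random
surfaces, {\it Comm. Math. Phys.} {\bf 92} (1983), 19--69.
\bibitem{ABMT} C. Alves, R. Baldasso, C. G. Moreira and A. Teixeira, Percolation
on hierarchical lattices, arXiv:2606.11503.
\bibitem{BB} M. T. Barlow and R. F. Bass, Brownian motion and harmonic analysis
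on Sierpinski carpets, {\it Canad. J. Math.} {\bf 51} (1999), 673--744.
\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the
phase transition for Bernoulli percolation and the Ising model,
{\it Comm. Math. Phys.} {\bf 343} (2016), 725--745.
\bibitem{Grimmett} G. R. Grimmett, {\it Percolation}, 2nd ed., Springer, 1999.
\bibitem{GM} G. R. Grimmett and J. M. Marstrand, The supercritical phase of
percolation is well behaved, {\it Proc. Roy. Soc. London Ser. A} {\bf 430}
(1990), 439--457.
\bibitem{HW} Y. Higuchi and X.-Y. Wu, Uniqueness of the critical probability for
percolation in the two dimensional Sierpi\'nski carpet lattice,
arXiv:math/0610583.
\bibitem{Kumagai} T. Kumagai, Percolation on pre-Sierpinski carpets, in
{\it New Trends in Stochastic Analysis}, World Scientific, 1997, 288--304.
\bibitem{McD} C. McDiarmid, General percolation and random graphs,
{\it Adv. in Appl. Probab.} {\bf 13} (1981), 40--60.
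\bibitem{Men} M. V. Menshikov, Coincidence of critical points in percolation
problems, {\it Soviet Math. Dokl.} {\bf 33} (1986), 856--859.
\bibitem{Shinoda} M. Shinoda, Existence of phase transition of percolation on
Sierpi\'nski carpet lattices, {\it J. Appl. Probab.} {\bf 39} (2002), 1--10.
\end{thebibliography}

\end{document}
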